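\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wE}{\widetilde{E}}
\newcommand\arXiv[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\begin{document}

\title[Multiplicativity by forgetting supports]{Multiplicativity of localized Chern characters by forgetting supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oh's theorem that the localized Chern character of $2$-periodic complexes is multiplicative on Deligne--Mumford stacks over any field. After a proper covering, every complex is pulled back from one for which forgetting the support is injective on Chow groups. This reduces the theorem to the multiplicativity of the ordinary Chern character. The same argument characterizes the localized Chern character by its naturality.
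\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
If a bounded complex of vector bundles on $Y$ is exact away from a closed subset $X$, its Chern character lifts to an operator taking cycles on $Y$ to cycles on $X$. Baum--Fulton--MacPherson obtained this lift from the graph construction \cite{BFM}, \cite[Section 18.1]{Ful}. Polishchuk--Vaintrob did the same for $2$-periodic complexes, and conjectured that their class takes tensor products to products \cite[Section 2.3]{PV}. Oh proved the conjecture \cite{Oh} by working inside the graph construction.

The aim of this article is to show that the construction need not be opened at all: any natural lift of the Chern character is multiplicative, because the Chern character itself is.

\subsection*{Localized Chern characters}
Fix a field ${\bf k}$. As in \cite{Oh}, a \emph{stack} is a Deligne--Mumford stack of finite type over ${\bf k}$ admitting a proper surjection from a scheme. Chow groups have rational coefficients \cite{Vis}. They do not see nilpotents, so inclusions between closed substacks are understood set-theoretically.

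A \emph{complex} on a stack $Y$ is a $\mathbb{Z}/2$-graded vector bundle $E=E_+\oplus E_-$ with an odd endomorphism $d$ such that $d^2=0$. It is \emph{strictly exact off} a closed substack $X$ if, on $Y-X$, the sheaves $\ker d$ and $\im d$ are equal and locally free. Equivalently, $E$ is locally contractible on $Y-X$ \cite[Lemma 2.2]{KO}. This condition is preserved by pullback and by tensoring with any complex.

The localized Chern character of such a complex is a bivariant class
\[
\ch^Y_X(E)\ \in\ A^*(X\hookrightarrow Y),
\]
depending only on the isomorphism class of $E$. Being bivariant, it commutes with proper pushforwards and refined Gysin pullbacks \cite[Definition 17.1]{Ful}. We use only the following basic properties.
\begin{itemize}
\item[(a)] $f^*\ch^Y_X(E)=\ch^{T}_{f^{-1}(X)}(f^*E)$ for every morphism $f:T\to Y$.
\item[(b)] $j_*\ch^Y_X(E)=\ch^Y_{X'}(E)$ for every inclusion $j:X\hookrightarrow X'$ of closed substacks of $Y$.
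\item[(c)] $\ch^Y_Y(E)=\ch(E_+)-\ch(E_-)$.
\end{itemize}
These are \cite[Proposition 2.3(iii),(i) and Section 2.2]{PV}. For the class on stacks over ${\bf k}$, see \cite[Section 2.1]{KO}.

\subsection*{Multiplicative property}
We prove the following result of Oh \cite[Theorem 1.1]{Oh}.

\begin{Thm}\label{main}
Let $E^1$ and $E^2$ be complexes on a stack $Y$, strictly exact off $X_1$ and $X_2$ respectively. Then, in $A^*(X_1\cap X_2\hookrightarrow Y)$,
\[
\ch^Y_{X_1\cap X_2}(E^1\ot E^2)\ =\ \ch^{X_1}_{X_1\cap X_2}(E^2|_{X_1})\circ\ch^Y_{X_1}(E^1).
\]
\end{Thm}

Oh's proof puts a differential on the tautological bundles over the closure of the graphs, and uses it to deform one of the two factors. It then splits the limit cycle at infinity, discards the distinguished component, and ends with \cite[Proposition 2.3(v)]{PV}, which is the case where one support is the whole space. Our proof has no deformation or limit cycle, and it does not assume that special case. It uses instead a standard fact about Schubert varieties, whose short proof we include. Analogues of the theorem are known in $K$-theory \cite[Lemma 2.18]{OS} and, for matrix factorizations on smooth complex varieties, in singular cohomology \cite{Sh}.

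The idea is visible for a complex $L\to M$ of two line bundles. Its graph is a section of $\PP(L\oplus M)$, along which it is the pullback of $\cO(-1)\to M$. The latter complex is exact off the section $\PP(L)$, and the Chow group of a section injects into that of the bundle. So nothing is lost there by forgetting the support.

Proving an identity in a universal case is of course an old device, and our ingredients have precedents. Flag bundles enter Iversen's construction of local Chern classes \cite{Iv}. A universal section and a proper covering are used together in the proof of \cite[Theorem 3.2]{PV}. Choosing a subspace between image and kernel is Kempf's way of resolving varieties of complexes \cite{Ke}. The complex \eqref{taut} is a relative of Oh's tautological complex and of the one-parameter family in \cite[Section 2.3]{OS}, which follows \cite{CFGKS}. What matters here is that it lives on an entire product of Grassmann bundles and is supported on Schubert varieties.

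\subsection*{Uniqueness}
The same argument gives a characterization in which neither additivity nor a formula for Koszul complexes is assumed.

\begin{Thm}\label{unique}
The localized Chern character is the only assignment of bivariant classes to isomorphism classes of complexes with supports that satisfies \textup{(a)}, \textup{(b)} and \textup{(c)}.
\end{Thm}

\subsection*{Plan}
In Section \ref{mult} we show that a natural identity may be checked after forgetting a support (Proposition \ref{forget}). Two applications of this give Theorem \ref{main}. A third gives Theorem \ref{unique} in Section \ref{app}.

\section{Multiplicativity of localized Chern characters}\label{mult}

\subsection{Cycles on Schubert varieties}
Let $V_+,V_-$ be vector bundles with complete flags on a scheme $T$ of finite type over ${\bf k}$. Consider a product of Grassmann bundles
\begin{equation}\label{grass}
q\ :\ P=Gr(r_+,V_+)\times_T Gr(r_-,V_-)\ \longrightarrow\ T,
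\end{equation}
with tautological subbundles $S_\pm\subset V_\pm$. We suppress pullbacks of bundles from the notation. The flags define relative Schubert varieties $\Omega_\lambda\subset P$, each a product of one from each factor. Write $|\lambda|$ for the relative dimension of the Zariski locally trivial projection $q_\lambda:\Omega_\lambda\to T$.

\begin{Lemma}\label{schubert}
If $Z$ is a union of some of the $\Omega_\lambda$, then $A_*(Z)\to A_*(P)$ is injective.
\end{Lemma}

\begin{proof}
The open cells of the $\Omega_\mu\subset Z$ stratify $Z$ by affine bundles over $T$. By \cite[Propositions 1.8 and 1.9]{Ful}, every $z\in A_*(Z)$ is therefore a sum $\sum_{\Omega_\mu\subset Z} q_\mu^*\alpha_\mu$ with $\alpha_\mu\in A_*(T)$. If $z\neq0$, choose $\lambda$ with $\alpha_\lambda\neq0$ and $|\lambda|$ minimal.

By Schubert duality and Giambelli's formula \cite[Section 14.7]{Ful}, there is a homogeneous polynomial $c$ of degree $|\lambda|$ in the Chern classes of $S_\pm$ whose degree is $1$ on the fibers of $\Omega_\lambda$, and $0$ on those of every other $\Omega_\mu$ with $|\mu|=|\lambda|$. For a subvariety $W\subset T$, the class $q_*(c\cap q_\mu^*[W])$ comes from $A_{\dim W+|\mu|-|\lambda|}(W)$. So it is zero if $|\mu|>|\lambda|$, and it is the fiber degree times $[W]$ if $|\mu|=|\lambda|$. Hence $q_*(c\cap z)=\alpha_\lambda\neq0$, and $z$ is nonzero in $A_*(P)$.
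\end{proof}

\subsection{A tautological complex}\label{constr}
Let $E$ be a complex on a connected scheme $T$, strictly exact off $X$. Suppose that there is a graded subbundle $K\subset E$, with quotient $Q$, such that
\begin{equation}\label{K}
\im d\subset K\subset\ker d,\qquad\text{and $K_\pm$, $Q_\pm$ have complete flags.}
\end{equation}
Form \eqref{grass} with $V_\pm:=Q_\pm\oplus K_\mp$ and $r_\pm:=\rank Q_\pm$, using complete flags of $V_\pm$ that pass through $Q_\pm$. On $P$, put
\begin{equation}\label{taut}
\wE_\pm:=\{(e,k)\in E_\pm\oplus K_\mp\ :\ (\bar e,k)\in S_\pm\},\qquad \partial(e,k):=(k,0),
\end{equation}
where $\bar e$ is the image of $e$ in $Q_\pm$. The sheaf $\wE_\pm$ is an extension of $S_\pm$ by $K_\pm\oplus0$, so it is a vector bundle, and $(\wE,\partial)$ is a complex. Let $Z\subset P$ be the closed locus where at least one of the projections $S_\pm\to K_\mp$ is not an isomorphism.

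\begin{Lemma}\label{model}
The pair $(\wE,Z)$ has the following properties.
\begin{itemize}
\item[(i)] $\wE$ is strictly exact off $Z$.
\item[(ii)] $Z$ is a union of relative Schubert varieties.
\item[(iii)] There is a section $\gamma$ of $q$ with $\gamma^*\wE\cong E$ and $\gamma^{-1}(Z)\subset X$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Off $Z$, both the kernel and the image of $\partial$ are $K\oplus0$.

(ii) If $\rank Q_\pm=\rank K_\mp$ for both signs, then $P-Z$ is given by the fiberwise conditions $S_\pm\cap Q_\pm=0$, so it is the dense Schubert cell. Otherwise $Z=P$.

(iii) The differential induces maps $\bar d:Q_\pm\to K_\mp$. Let $\gamma$ be given by their graphs. Then $\gamma^*\wE=\{(e,de)\}$, and $e\mapsto(e,de)$ is an isomorphism of complexes because $d^2=0$. The set $\gamma^{-1}(Z)$ is the locus where $\bar d$ is not invertible. Off $X$ we have $\im d=K=\ker d$, so $\bar d$ is invertible there.
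\end{proof}

\subsection{Forgetting a support}
Fix a stack $Y$ and a closed substack $B\subset Y$. For a stack $T$ over $Y$, write $T_B:=T\times_YB$.

\begin{Prop}\label{forget}
Suppose we are given a homomorphism
\[
\delta_X(E)\ :\ A_*(T)\ \longrightarrow\ A_*(X_B)
\]
for every stack $T$ over $Y$, closed substack $X\subset T$, and isomorphism class of complexes $E$ on $T$ strictly exact off $X$. Assume the following.
\begin{enumerate}
\item For a morphism $f:T'\to T$ over $Y$, the maps $\delta=\delta_X(E)$ and $\delta'=\delta_{f^{-1}(X)}(f^*E)$ satisfy $f_*\delta'=\delta f_*$ if $f$ is proper, and $\delta'f^!=f^!\delta$ if $f$ is a regular closed immersion.
\item $j_*\delta_X(E)=\delta_{X'}(E)$ for $j:X\hookrightarrow X'$ with $X'$ closed in $T$.
\item $\delta_T(E)=0$.
\end{enumerate}
Then every $\delta_X(E)$ is zero.
\end{Prop}

\begin{proof}
Pushforward along a proper surjection is surjective on rational Chow groups. By (1), we may therefore replace $T$ by any proper covering, and so assume that $T$ is a scheme. The graded subbundles $K\subset E$ with $\im d\subset K\subset\ker d$ are parametrized by a closed subscheme of $\coprod_{a,b}Gr(a,E_+)\times_TGr(b,E_-)$. This subscheme is proper over $T$, and it surjects onto $T$ because $\ker d(t)$ is a point above $t\in T$. Passing to it, then to flag bundles, and then to connected components, we may assume \eqref{K}.

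Take $P$, $\wE$, $Z$ and $\gamma$ from Section \ref{constr}. For $\alpha\in A_*(T)$, put
\[
z\ :=\ \delta_Z(\wE)(q^*\alpha)\ \in\ A_*(Z_B).
\]
By (2) and (3), the image of $z$ in $A_*(P_B)$ is $\delta_P(\wE)(q^*\alpha)=0$. Lemma \ref{schubert}, applied over $T_B$, gives $z=0$.

Since $\gamma$ is a section of the smooth proper morphism $q$, it is a regular closed immersion, and $\gamma^!q^*\alpha=\alpha$ \cite[Proposition 6.5]{Ful}. Hence (1) yields
\[
\delta_{\gamma^{-1}(Z)}(E)(\alpha)\ =\ \gamma^!z\ =\ 0.
\]
As $\gamma^{-1}(Z)\subset X$, we get $\delta_X(E)(\alpha)=0$ from (2).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For complexes $F^1,F^2$ on any stack $T$, strictly exact off $Z_1,Z_2$ respectively, consider the bivariant class
\[
\Delta_{Z_1,Z_2}(F^1,F^2):=\ch^T_{Z_1\cap Z_2}(F^1\ot F^2)-\ch^{Z_1}_{Z_1\cap Z_2}(F^2)\circ\ch^T_{Z_1}(F^1).
\]
By (a), its formation commutes with pullback. Together with bivariance, this gives the compatibilities in (1). By (b), it is compatible with enlarging $Z_2$. It is also compatible with an enlargement $j:Z_1\hookrightarrow Z_1'$. For the first term this is (b), and for the second we have
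\begin{align*}
j_*\circ\ch^{Z_1}_{Z_1\cap Z_2}(F^2)\circ\ch^T_{Z_1}(F^1)
&=\ch^{Z_1'}_{Z_1'\cap Z_2}(F^2)\circ j_*\circ\ch^T_{Z_1}(F^1)\\
&=\ch^{Z_1'}_{Z_1'\cap Z_2}(F^2)\circ\ch^T_{Z_1'}(F^1)
\end{align*}
by (a), bivariance and (b). Thus $\Delta$ satisfies (1) and (2) in either variable, when the other complex and its support are pulled back from $Y$.

First apply Proposition \ref{forget} with
\[
B=Y,\qquad \delta_X(E):=\Delta_{T,X}(E^1|_T,E).
\]
By (c), condition (3) is the multiplicativity of the ordinary Chern character \cite[Example 3.2.3]{Ful}. Since $Y$ and $E^1$ are arbitrary, we conclude that $\Delta$ vanishes whenever its first support is the whole stack.

Now apply Proposition \ref{forget} with
\[
B=X_2,\qquad \delta_X(E):=\Delta_{X,T_B}(E,E^2|_T).
\]
Condition (3) is what we have just proved. Taking $E=E^1|_T$ and $X=T\times_YX_1$, we find that $\Delta_{X_1,X_2}(E^1,E^2)$ acts as zero on $A_*(T)$ for every $T\to Y$. This is the theorem. \qed

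\section{Uniqueness of localized Chern characters}\label{app}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $c^Y_X(E)\in A^*(X\hookrightarrow Y)$ be another assignment satisfying (a), (b) and (c). Fix $Y$, take $B=Y$, and put $\delta_X(E):=c^T_X(E)-\ch^T_X(E)$ for stacks $T$ over $Y$. Condition (1) follows from (a) and bivariance, (2) from (b), and (3) from (c). By Proposition \ref{forget}, the two classes act in the same way on $A_*(T)$ for every $T\to Y$, so they are equal.
\end{proof}

\end{document}
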